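\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Interpolation as a nearly linear-time detector of equivalence\\ between orbital equations with large coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brison and Gallas detect isomorphisms between number fields by interpolating through all $n!$ permutations of the roots. We show that the right permutations can be computed without a search. For two irreducible polynomials of degree $n$ with $h$-bit coefficients, a randomized algorithm with one-sided error finds all of them in $n^{25/24}h+n^{12}$ bit operations, up to subpolynomial factors. The exponent $25/24$ can be brought arbitrarily close to $1$ at the expense of the additive term. For large coefficients the cost is therefore nearly linear in the input size $nh$, and smaller than the size of the lattices on which the standard methods operate. The main new step uses quadrics through a finite set of integer points to double the $p$-adic precision of a relation without further lifting.
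\end{abstract}

\noindent PACS Nos.: 02.70.Wz, 02.10.De.

\section{Introduction}

The periodic orbits of a polynomial map, such as the quadratic or the H\'enon map, are described exactly by polynomial equations. Different orbits may generate the same number field, and then a polynomial change of variable carries one orbit onto the other. The equations quickly become large: their degree grows with the period, and their coefficients grow also with the number of digits of the control parameter. It is therefore natural to ask how the cost of detecting an equivalence depends on the degree and on the coefficients.

Let $f,g\in\Z[x]$ be irreducible of degree $n\ge2$, with leading coefficients $a,b$ and with $\|f\|_1,\|g\|_1\le2^h$. A \emph{transformation} is a polynomial $L\in\Q[x]$ of degree less than $n$ such that $f$ divides $g(L)$. Transformations correspond to the isomorphisms between the two fields. Three kinds of method are available to find them:

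\begin{itemize}
\item[i)] Factorization of $g$ over the field of $f$ by means of norms \cite{Tr,La}. The norm has degree $n^2$ and coefficients of about $nh$ bits.
\item[ii)] $p$-adic methods, which go back to Zassenhaus and Liang \cite{ZL} and are now combined with lattice reduction \cite{Le,Be,HP}. The lattice has dimension about $n$, and at the precision needed for a proof of correctness its determinant has about $n(n+h)$ bits. For such lattices one has the bounds $O(n^7+n^5h^2)$ from \cite{HN} and, up to small factors, $n^6(n+h)$ from \cite{NSV}. The algorithm of \cite{NS}, which has a weaker output guarantee, would give $n^5(n+h)$. Faster reduction algorithms with a heuristic analysis are given in \cite{KEF}.
\item[iii)] The method of Brison and Gallas \cite{BG}, which forms the Lagrange polynomial of each of the $n!$ bijections between the roots and keeps those with rational coefficients.
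\end{itemize}

The basis of the lattice in ii) already occupies about $n^2h$ bits, and the norm in i) about $n^3h$ bits. These are barriers for the two methods however fast lattice reduction or factorization may become. The input has only about $nh$ bits.

Our aim is to show that interpolation goes below these barriers. We count bit operations on a random access machine, and $O^*(T)$ means $O(T(nh)^\varepsilon)$ for every fixed $\varepsilon>0$. Let $\omega(k)$ be the exponent of the product of an $n\times n^k$ matrix by an $n^k\times n$ matrix over $\Q$. As in \cite{HP}, a transformation is written compactly as
\begin{equation}\label{eq:H}
 L\equiv \frac{H}{bf'} \pmod f,\qquad H\in\Z[x],\quad \deg H<n .
\end{equation}

\begin{theorem}\label{th:main}
Fix an integer $k\ge1$ and put $T=n^{\omega(k)-k}h+n^{\omega(k)+4}+n^{12}$.
\begin{itemize}
\item[(a)] A randomized algorithm of expected cost $O^*(T)$ returns a prime $p$ and a list of at most $n$ polynomials in $\F_p[x]$. The list always contains the reductions modulo $p$ of all the transformations, and these reductions are distinct. With probability at least $1-2^{-n}$ it contains nothing else.
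\item[(b)] From the reduction of a transformation, its numerator $H$ is obtained in time $O^*(nh)$.
\item[(c)] Any entry of the list can be deterministically refuted, or else certified and expanded as $L\in\Q[x]$, in time $O^*(n^2h)$.
\end{itemize}
\end{theorem}

Le Gall and Urrutia \cite{LU} proved $\omega(5)\le6.157233$, which gives $T=O(n^{1.16}h+n^{12})$. A recent preprint of Uzna\'nski \cite{Uz}, building on \cite{OA}, proves $\omega(k)\le k+1+1/(4k)$ for $k\ge1$. With that bound,
\begin{equation}\label{eq:bound}
 T=O\big(n^{1+1/(4k)}h+n^{k+6}\big)\qquad\text{for every fixed }k\ge6,
\end{equation}
and $k=6$ gives $n^{25/24}h+n^{12}$. No unproved hypothesis is used, and the Galois groups are arbitrary.

Theorem \ref{th:main} is aimed at large coefficients. For small ones, one of our lemmas shortens the entries of the lattice in ii) by a factor of up to $n$, with the following more modest consequence.

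\begin{theorem}\label{th:small}
All transformations can be computed by a Las Vegas algorithm in expected time $O^*(n^5(n+h))$.
\end{theorem}

Several ingredients have clear antecedents. Treating a factor as a short $0$--$1$ vector, to be found from the leading digits of $p$-adic numbers, is van Hoeij's knapsack method \cite{vH}. Our interpolation polynomial is a two-variable form of the logarithmic derivative used by Belabas, van Hoeij, Kl\"uners and Steel \cite{BHKS}. Their proof of correctness needs a precision proportional to the degree times the coefficient size. For bivariate polynomials Lecerf \cite{Lec} removed the extra factor by differentiating. No derivative is available over $\Z$, and the quadrics of Section \ref{s:quad} take its place. We have not met that step elsewhere.

\section{Interpolation as a fast isomorphism detector}

We encode a permutation of the roots as a $0$--$1$ vector, on which interpolation acts linearly. Lattice reduction, applied to short numbers, produces a space of vectors whose interpolation polynomials look rational at low precision. Quadrics then remove the spurious vectors from this space.

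\subsection{Notation and standard tools}

Put $N=n^2$. Logarithms are to base $2$, $|v|$ is the Euclidean norm, and $\langle t\rangle$ is the distance from $t$ to $\Z$. Enlarging $h$ if necessary, we assume that $h\ge\log n$ and that $nh$ exceeds an absolute constant. We use fast arithmetic, factorization over finite fields, Hensel lifting and rational reconstruction as in \cite{GG}, together with four further facts.

\smallskip\noindent\emph{Heights} \cite[Ch.~1]{BoG}. Let $\hgt$ be the absolute logarithmic Weil height. Roots $\alpha$ of $f$ and $\beta$ of $g$ have height at most $h/n$. If $W\in\Z[x,y]$ is nonzero and has degree at most $D$ in each variable, then
\begin{equation}\label{eq:ht}
 \hgt W(\alpha,\beta)\le\log\|W\|_1+2Dh/n .
\end{equation}
If $\tau\ne0$ lies in a number field $E$ and $I$ is any set of embeddings of $E$ in $\overline\Q_p$, Liouville's inequality says that
\begin{equation}\label{eq:liou}
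 \prod_{\iota\in I}|\iota\tau|_p\ge2^{-[E:\Q]\hgt\tau}.
\end{equation}

\noindent\emph{Modular composition} \cite[Thm.~7.1]{KU}. Let $P$ be a power of a prime $p>n^2$. Polynomials over $\Z/P$ of degree at most $d\le n$ can be composed modulo a monic polynomial $F$ of degree $d$ in time $(d\log P)^{1+\varepsilon}$. Hence Newton's method lifts a simple root of such a polynomial from $\F_p[x]/(F)$ to $(\Z/P)[x]/(F)$ within the same bound.

\smallskip\noindent\emph{Lattice reduction} \cite{NSV}. A basis of a full lattice in $\Z^\nu$ with $s$-bit entries can be reduced in time $(\nu^5s)^{1+\varepsilon}$. The output satisfies $|b_i^*|\le\kappa|b_{i+1}^*|$ and $|b_i|\le\kappa^i|b_i^*|$, where the $b_i^*$ are the Gram--Schmidt vectors and $\kappa>1$ is an absolute constant.

\smallskip\noindent\emph{Linnik's theorem} \cite{HB}. The least prime congruent to $1$ modulo $j$ is $O(j^{5.5})$.

\subsection{A prime with a simple Frobenius}\label{s:prime}

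\begin{lemma}\label{l:prime}
In expected time $O^*(nh+n^6)$ one can find a prime $p>n^2$ with $\log p=O(\log^3(nh))$, and primes $\ell_1,\dots,\ell_n$ of size $O^*(n^{5.5})$, such that $p\nmid ab\,f(0)g(0)\disc f\disc g$, $\ell_d\equiv1\pmod d$, and $p$ is a primitive root modulo each $\ell_d$.
\end{lemma}

\begin{proof}
Let $\lambda=\lceil\log(nh)\rceil$. For each $d\le n$, apply Linnik's theorem to the moduli $dj$, where $j$ runs over the first $\lambda^4$ primes. A resulting prime $\ell$ serves at most $\log\ell=O(\lambda)$ values of $j$. So the first $\lambda^2$ primes $\ell\equiv1\pmod d$ are $O^*(n^{5.5})$, and we list them by sieving.

Choose $X=2^{O(\lambda^3)}$ larger than $(nh)^3$ and than the product of the primes in any one list. The primitive roots form a fraction $\varphi(\ell-1)/\ell\ge c/\log\lambda$ of the residues modulo $\ell$, with $c>0$ absolute. By the Chinese remainder theorem, at most
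\[
 2nX(1-c/\log\lambda)^{\lambda^2}=o(X/\log X)
\]
integers in $(X,2X]$ are, for some $d$, a primitive root for no prime in the $d$th list. Only $O(nh)$ primes divide $ab\,f(0)g(0)\disc f\disc g$. Thus at least half of the primes in $(X,2X]$ are acceptable. We draw primes at random and test them, checking the discriminants by gcds modulo $p$.
\end{proof}

All roots are now taken in $\overline\Q_p$. They are units in unramified extensions, on which the Frobenius $\sigma$ acts. Following Adleman and Lenstra \cite{AL}, we describe these extensions by Gaussian periods. For $\ell=\ell_d$ and a primitive $\ell$th root of unity $\zeta$, let
\[
 \eta=\eta_d=\sum_{0\le j<(\ell-1)/d}\zeta^{p^{dj}} .
\]
The $d$ conjugates $\sigma^i\eta$ have disjoint supports in the basis $\zeta,\dots,\zeta^{\ell-1}$, and $p$ is inert in $\Q(\zeta)$. So the conjugates are distinct modulo $p$, and $\Z_p[\eta]$ is the ring of integers of the unramified extension of degree $d$. The advantage of this model is that the traces
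\begin{equation}\label{eq:tr}
 t^{(d)}_{ijl}=\Tr\big(\eta^j\,\sigma^i\eta^l\big),\qquad 0\le i,j,l\le d,
\end{equation}
are rational integers, bounded by $d\ell^{2d}$. There are $O(n^4)$ of them, and each takes $O(\log n)$ multiplications in $\Z[x]/(x^\ell-1)$. They determine the minimal polynomials of the $\eta_d$, and the total cost is $O^*(n^{11})$.

\subsection{Permutations as vectors}

Let $\Omega$ be the set of the $N$ pairs $\xi=(\alpha,\beta)$ with $f(\alpha)=g(\beta)=0$. For a function $v$ on $\Omega$, put
\[
 \Phi_v(x,y)=\sum_{(\alpha,\beta)\in\Omega}v(\alpha,\beta)\,\frac{f(x)}{x-\alpha}\,\frac{g(y)}{y-\beta},
 \qquad \Delta(x,y)=f'(x)g'(y).
\]
This is Lagrange interpolation with the denominators cleared: $\Phi_v(\xi)=v(\xi)\Delta(\xi)$, and $\Delta(\xi)$ is a $p$-adic unit.

The Galois group of $fg$ acts on $\Omega$, and every orbit has at least $n$ elements. A bijection between the roots has a rational Lagrange polynomial exactly when its graph is Galois stable. So the transformations correspond to the orbits that are graphs of bijections.

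Call a $\sigma$-orbit in $\Omega$ a \emph{cycle} if its $\alpha$ and its $\beta$ have the same degree over $\Q_p$, and let $\cC$ be the set of cycles. We regard vectors in $\Q^\cC$ as functions on $\Omega$ that are constant on each cycle and zero outside the cycles. For $v\in\Z^\cC$ we have $\Phi_v\in\Z_p[x,y]$. A \emph{target} is the indicator $\one_O$ of a Galois orbit $O$ that is a union of cycles. The graph of a transformation gives a target, because $\Q(L(\alpha))=\Q(\alpha)$.

\begin{lemma}\label{l:int}
For a target $v$, the polynomial $\Phi_v$ has integer coefficients bounded by $N2^{2h}$. For a transformation $L$, the polynomial $H=\sum_\alpha bL(\alpha)f(x)/(x-\alpha)$ satisfies \eqref{eq:H} and has integer coefficients bounded by $n2^{2h}$.
\end{lemma}

\begin{proof}
Write $f=\sum f_jx^j$. The coefficient of $x^i$ in $f(x)/(x-\alpha)$ is
\[
 \sum_{j>i}f_j\alpha^{j-i-1}=-\sum_{j\le i}f_j\alpha^{j-i-1}.
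\]
At each absolute value, use the first form if $|\alpha|\le1$ and the second otherwise. This shows that the coefficient is an algebraic integer with all conjugates bounded by $2^h$. The same is true for $g$, and for the numbers $b\beta$. Both sums in the lemma are Galois invariant, and $H(\alpha)=bf'(\alpha)L(\alpha)$.
\end{proof}

\begin{lemma}\label{l:lift}
Let $\bar L\in\F_p[x]$ have degree less than $n$ and satisfy $g(\bar L)\equiv0$ modulo $(f,p)$. If $\bar L$ is the reduction of a transformation $L$, then $H$ is found in time $O^*(nh)$. In time $O^*(n^2h)$ one can decide whether this is the case and, if so, compute $L$.
\end{lemma}

\begin{proof}
Lift $\bar L$ to the unique root $L_P$ of $g$ above it modulo $(f,P)$. If $L$ exists, then $L\equiv L_P$ and $H\equiv bf'L_P$ modulo $(f,P)$. Any $P>2n2^{2h}$ therefore gives $H$.

For the decision, take $\log P$ to be a large constant times $nh$. Let $H$ be $bf'L_P \bmod f$, with coefficients of least absolute value modulo $P$, and reject if one of them exceeds $n2^{2h}$. Otherwise consider the integer polynomial $W=(bf')^ng(H/(bf'))$. It has degree at most $n^2$ and $\log\|W\|_1=O(nh)$, and it vanishes modulo $P$ at every root of $f$. By \eqref{eq:ht} and \eqref{eq:liou} it vanishes there exactly, so $H/(bf')$ defines a transformation. By Cramer's rule the coefficients of $L$ are fractions of $O(nh)$ bits, and rational reconstruction recovers them from $L_P$.
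\end{proof}

\subsection{Short solutions of long congruences}

The next lemma combines two familiar devices: splitting numbers into digits with unknown carries, and discarding long Gram--Schmidt vectors \cite{LLL,HN}.

\begin{lemma}\label{l:lat}
Let $A$ be a $d\times m$ matrix of residues modulo $D^J$, let $B\ge1$, and put $\nu=m+dJ$. Let $M\ge2^{c\nu}B$ be an integer, where $c$ is a suitable absolute constant. One reduction of a lattice of dimension $\nu$, with entries at most $(M+1)D$, yields the following.
\begin{itemize}
\item[(i)] Independent integer solutions of $Av\equiv0\pmod{D^J}$, of norm at most $M$, whose span contains every solution of norm at most $B$.
\item[(ii)] For any $t$ such that $Av\equiv t\pmod{D^J}$ has a solution of norm at most $B$, a solution of norm at most $M$, by one call of the nearest plane algorithm \cite{Ba}.
\end{itemize}
\end{lemma}

\begin{proof}
Expand $A=\sum_{j<J}D^jA_j$ and $t=\sum_{j<J}D^jt_j$ in base $D$. Consider the lattice of all vectors
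\[
 \big(v,(M+1)u_0,\dots,(M+1)u_{J-1}\big),\qquad u_j=A_jv+k_j-Dk_{j+1},
\]
where $v\in\Z^m$, $k_0=0$ and $k_1,\dots,k_J\in\Z^d$. Its obvious basis is square and triangular. We have $\sum D^ju_j=Av-D^Jk_J$. By this identity, and by induction on $j$ for the converse, $Av\equiv t$ holds exactly when the carries $k_j$ can be chosen with $u_j=t_j$ for all $j$.

In a reduced basis, let $s$ be the last index with $|b_s^*|\le B$, or $0$ if there is none. Every lattice vector of norm at most $B$ lies in the span of $b_1,\dots,b_s$. These vectors have norm at most $\kappa^{2\nu}B\le M$, which forces all their $u_j$ to vanish. This proves (i).

In (ii), the point $(0,(M+1)t_0,\dots,(M+1)t_{J-1})$ is within $B$ of the lattice. The nearest plane algorithm finds a lattice vector within $2^{O(\nu)}B\le M$ of it, and that vector has $u_j=t_j$ for all $j$.
\end{proof}

\subsection{One random number for each cycle}\label{s:sample}

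Until the proof of Theorem \ref{th:small}, Lemma \ref{l:lat} is used with $d=1$, $J=N$, $m\le N+1$ and $B=3N$. We fix a corresponding $M=2^{O(N)}$ and call an integer vector \emph{short} if its norm is at most $M$. Put
\[
 Q=2^{n+6}N(2M+1)^N,\qquad Z=pNQ,\qquad Y=N^22^{2h}Z^N,
\]
and let $w$ be the least multiple of $N$ with $2^w\ge(N+1)MQ$. Then $\log Q$ and $w$ are $O(N^2)$. Finally put
\[
 U=c_1\lceil h+N^3\log Z\rceil,\qquad P=\text{the least power of $p$ with }P\ge2^{7U},\qquad R=\lfloor P/(2^wY)\rfloor .
\]
The absolute constant $c_1$ is chosen large enough for the estimates below, whose implied constants do not depend on it. In particular $U\ge4h$ and $R\ge Q$. The essential point is that $\log P=O^*(h+n^{10})$ has no factor $n$ in front of $h$.

The polynomial $\Psi_v(z)=\Phi_v(z,z^n)$ has degree less than $N$ and the same coefficients as $\Phi_v$. Choose $z\in\{p,2p,\dots,Z\}$ and $r\in\{1,\dots,R\}$ uniformly and independently, and define
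\[
 \theta(v)=r\,\Psi_v(z)/P\ \in\ \Q_p/\Z_p\subset\mathbb R/\Z\qquad(v\in\Z^\cC).
\]
This is additive in $v$. For a target, Lemma \ref{l:int} gives $|\Psi_v(z)|\le Y$, so $\langle\theta(v)\rangle\le2^{-w}$.

We say that $v$ is \emph{nearly rational} if $q\Phi_v\equiv\Gamma\pmod P$ for some integer $q$ and some $\Gamma\in\Z[x,y]$, of degree less than $n$ in each variable, with
\[
 1\le q\le q_0:=Q^NZ^{N^2},\qquad \|\Gamma\|_1\le\Gamma_0:=N2^{w+1}YQ\,q_0(1+Z)^N .
\]

\begin{lemma}\label{l:rand}
With probability at least $1-2^{-n-2}$, every short $v$ with $\langle\theta(v)\rangle\le1/Q$ is nearly rational.
\end{lemma}

\begin{proof}
Fix $v$. Call a value $z$ \emph{exceptional} if $\langle q\Psi_v(z)/P\rangle\le Q/R$ for some $1\le q\le Q$.

Suppose that there are $N$ exceptional values $z_1,\dots,z_N$. Then $q_j\Psi_v(z_j)\equiv y_j\pmod P$ with $q_j\le Q$ and $|y_j|\le PQ/R\le2^{w+1}YQ$. Put $q=\prod_jq_j\prod_{i<j}|z_i-z_j|$. Lagrange's formula gives
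\[
 q\Psi_v(X)\equiv\sum_jy_j\,\frac q{q_j}\prod_{i\ne j}\frac{X-z_i}{z_j-z_i}\pmod P ,
\]
where each $y_j$ multiplies an integer polynomial. So $v$ is nearly rational.

If $v$ is not nearly rational, the random $z$ is therefore exceptional with probability less than $1/Q$. For any other $z$ we use the classical argument of Vinogradov. Let $\rho$ be a real representative of $\Psi_v(z)/P$. Dirichlet's theorem gives coprime $j,q$ with $1\le q\le R/Q$ and $|q\rho-j|\le Q/R$. Then $q>Q$ and $|\rho-j/q|\le1/q^2$. In a block of $\lceil q/2\rceil$ consecutive values of $r$, the points $r\rho$ are thus at least $1/(2q)$ apart modulo $1$. At most $4q/Q+1$ of them satisfy $\langle r\rho\rangle\le1/Q$. Since $3R/q$ blocks suffice to cover $\{1,\dots,R\}$, this happens with probability at most $15/Q$.

The total for $v$ is at most $16/Q$, and there are at most $(2M+1)^N$ short vectors.
\end{proof}

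There may be $n^2$ cycles, so computing every $\theta(\one_C)$ in full could cost $n^2h$. We need only the first $w$ bits of each, and these can be computed together.

\begin{lemma}\label{l:fast}
Integers $e_C$ with $\langle e_C/2^w-\theta(\one_C)\rangle\le2^{-w}$, for all $C\in\cC$, can be computed in expected time $O^*(T)$.
\end{lemma}

\begin{proof}
Factor $f$ and $g$ modulo $p$ and lift the factorizations modulo $P$. For each factor $F$ of $f$, of degree $d$, find one root in $\F_p[\eta_d]$ and lift it to a root $\alpha_F\in\Z_p[\eta_d]$ modulo $P$. In the same way obtain $\beta_G$ for each factor $G$ of $g$. Compute
\[
 u_F=\frac{rf(z)}{z-\alpha_F}=\sum_{j<d}u_{F,j}\eta_d^j,\qquad
 u'_G=\frac{g(z^n)}{z^n-\beta_G}=\sum_{l<d}u'_{G,l}\eta_d^l\pmod P .
\]
The denominators are units because $p\mid z$. So far the cost is $O^*(n\log P+n^{11})$.

Each cycle $C$ is the $\sigma$-orbit of a pair $(\alpha_F,\sigma^i\beta_G)$ with $\deg F=\deg G=d$ and $0\le i<d$. By \eqref{eq:tr},
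\[
 \theta(\one_C)=\frac{\Tr(u_F\,\sigma^iu'_G)}P=\sum_{j,l<d}t^{(d)}_{ijl}\,\frac{u_{F,j}\,u'_{G,l}}P\pmod1 .
\]
The traces have $O^*(n)$ bits. It therefore suffices to know all the numbers $uu'/P$ modulo $1$ to within $2^{-w'}$, for some $w'=w+O^*(n)$. Here $u$ runs over the $n$ coordinates $u_{F,j}$ and $u'$ over the $n$ coordinates $u'_{G,l}$.

Write $u'=\sum_{s<S}u'_s2^{sw'}$ with digits $0\le u'_s<2^{w'}$ and $S=\lceil(\log P)/w'\rceil$. With $\{\cdot\}$ denoting the fractional part,
\[
 uu'/P\equiv\sum_{s<S}\{2^{sw'}u/P\}\,u'_s\pmod1 .
\]
Truncating each fractional part to $2w'+\lceil\log S\rceil$ bits changes the sum by at most $2^{-w'}$. The truncated values are windows in the binary expansion of $u/P$, which is computed once for each $u$. All the sums together thus form one product of an $n\times S$ matrix by an $S\times n$ matrix, with entries of $O^*(w')$ bits.

Cut this product into $\lceil S/n^k\rceil$ products with inner dimension $n^k$. Recursive use of a fixed bilinear algorithm over $\Q$ lengthens the operands by only $O(\log n)$ bits. The cost is $O^*(n^{\omega(k)-k}\log P+n^{\omega(k)}w')$. This is $O^*(T)$, because $w'=O^*(n^4)$ and $\omega(k)\le k+2$.
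\end{proof}

Now apply Lemma \ref{l:lat}(i), with $D=2^{w/N}$, to the congruence
\[
 \sum_Ce_Cv_C-t\equiv0\pmod{2^w}
\]
in the unknowns $(v,t)$. Each target gives a solution with $|t|\le N+1$, hence of norm at most $3N$. Each solution returned has $\langle\theta(v)\rangle\le(N+1)M2^{-w}\le1/Q$. Let $V_0\subseteq\Q^\cC$ be the span of the returned vectors $v$, and choose a basis among them. The cost is $O^*(N^6)$.

The space $V_0$ always contains the targets. In the event of Lemma \ref{l:rand}, its basis vectors $v_i$ are nearly rational, say $q_i\Phi_{v_i}\equiv\Gamma_i$. We define functions $\gamma_v$ on $\Omega$ by $\gamma_{v_i}=\Gamma_i/(q_i\Delta)$, extended linearly to all $v\in V_0$. They are used only in the analysis.

By Cramer's rule, the short vectors of $V_0$ have coordinates $c_i/\delta$ in this basis, where $\delta$ is a fixed minor and $|c_i|,|\delta|\le M^N$. Put $q=\delta\prod q_i$ and $\Gamma_v=\sum_ic_i\Gamma_i\prod_{j\ne i}q_j$. Since $\log(NM^Nq_0^N\Gamma_0)=O(h+N^3\log Z)$, every short $v\in V_0$ satisfies
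\begin{equation}\label{eq:gamma}
 \gamma_v=\frac{\Gamma_v}{q\Delta},\qquad \Gamma_v\equiv q\Phi_v\pmod P,\qquad
 |q|,\ \|\Gamma_v\|_1\le2^U,\qquad \|q\Delta\|_1\le2^{2U}.
\end{equation}
In particular,
\begin{equation}\label{eq:start}
 |\gamma_v(\xi)-v(\xi)|_p\le2^U/P\le2^{-6U}\qquad(\xi\in\Omega).
\end{equation}
If $\gamma_v$ were equal to $v$, then $v$ would be constant on Galois orbits. To deduce this equality from Liouville's inequality we need about $N$ times the precision in \eqref{eq:start}.

\subsection{Doubling the precision with quadrics}\label{s:quad}

Let $V\subseteq\Q^\cC$ have a basis $v_1,\dots,v_s$ of short vectors. To each $\xi\in\Omega$ attach the point
\[
 \mathbf x_\xi=(v_1(\xi),\dots,v_s(\xi))\in\Z^s .
\]
A \emph{quadric} of $V$ is a rational polynomial in $s$ variables, of degree at most $2$, that vanishes at all these points. Let $V^\sharp$ consist of the vectors $\sum c_iv_i$ with the following property: for every $\xi$, some quadric of $V$ has gradient $c=(c_1,\dots,c_s)$ at $\mathbf x_\xi$. It is a subspace of $V$.

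For example, suppose that $V$ is spanned by $(1,1,1,1)$ and $(0,1,2,3)$. The four points are collinear, so every quadric vanishes on their line. Its gradients are normal to the line, and only the constant vectors survive in $V^\sharp$.

\begin{lemma}\label{l:sharp}
Every $0$--$1$ vector of $V$ lies in $V^\sharp$. In time $O^*(N^6)$ one can compute a space $V'$, with a short basis, that contains all these vectors. With probability at least $1-2^{-n-6}/N$ it satisfies $V'\subseteq V^\sharp$.
\end{lemma}

\begin{proof}
If $v=\sum c_iv_i$ takes only the values $0$ and $1$, then $(c\cdot X)(c\cdot X-1)$ is a quadric of $V$. Its gradient at $\mathbf x_\xi$ is $\pm c$. This proves the first claim.

Let $E_\xi$ be the matrix that sends a polynomial of degree at most $2$ to its values at all the points, followed by its gradient at $\mathbf x_\xi$. It has at most $2N$ rows and $O(N^2)$ columns, and its entries are integers bounded by $2M^2$. The condition at $\xi$ is that $(0,c)$ lie in the image of $E_\xi$, that is, be orthogonal to the kernel of $E_\xi E_\xi^{\mathsf T}$. Fraction-free elimination finds this kernel, with entries of $O(N^2)$ bits, in time $O^*(N^5)$. Express $c$ in terms of $v$ by Cramer's rule, and add equations for $V$ itself. In total time $O^*(N^6)$ we obtain $O(N^2)$ linear equations for $V^\sharp$ in $\Q^\cC$, with integer coefficients of $O(N^2)$ bits.

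Let $e\cdot v=0$ be a combination of these equations with independent random multipliers in $\{1,\dots,Q\}$. A vector outside $V^\sharp$ satisfies it with probability at most $1/Q$. The probability that some short vector outside $V^\sharp$ does so is at most $(2M+1)^N/Q=2^{-n-6}/N$. Choose $D=2^{O(N)}$ with $D^N>|e|M$, so that for short vectors the congruence $e\cdot v\equiv0\pmod{D^N}$ is an equality. Lemma \ref{l:lat}(i) now gives $V'$.
\end{proof}

The next lemma is the heart of the proof. For a subspace $V\subseteq V_0$ with a given short basis, let $\epsilon(V)$ be the maximum of $|\gamma_v(\xi)-v(\xi)|_p$ over the basis vectors $v$ and all $\xi\in\Omega$.

\begin{lemma}\label{l:double}
Assume \eqref{eq:gamma}. If $V\subseteq V_0$ and $V'\subseteq V^\sharp$ have short bases, then $\epsilon(V')\le2^U\epsilon(V)^2$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_s$ be the basis of $V$, and put $\mathbf y_\xi=(\gamma_{v_1}(\xi),\dots,\gamma_{v_s}(\xi))$. Fix $\xi$ and a basis vector $v=\sum c_iv_i$ of $V'$. The vector $(0,c)$ lies in the image of $E_\xi$. Cramer's rule gives a quadric $S$ of $V$ with integer coefficients, and a nonzero integer $\mu$, such that
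\[
 \nabla S(\mathbf x_\xi)=\mu c,\qquad \|S\|_1,\ |\mu|\le2^{O(N\log M)}\le2^U .
\]

We first show that $S(\mathbf y_\xi)=0$ exactly. The integer polynomial
\[
 W=(q\Delta)^2\,S\Big(\frac{\Gamma_{v_1}}{q\Delta},\dots,\frac{\Gamma_{v_s}}{q\Delta}\Big)
\]
has degree at most $2n$ in each variable and $\|W\|_1\le2^{5U}$. By \eqref{eq:ht}, $\hgt W(\xi)\le5U+4h\le6U$. By \eqref{eq:gamma}, for \emph{every} $\xi'\in\Omega$,
\[
 W(\xi')\equiv\big(q\Delta(\xi')\big)^2S(\mathbf x_{\xi'})=0\pmod P .
\]
Each embedding of $\Q(\xi)$ in $\overline\Q_p$ sends $\xi$ to some $\xi'\in\Omega$. So all conjugates of $W(\xi)$ have $p$-adic absolute value at most $2^{-7U}$. When \eqref{eq:liou} is applied to all the embeddings at once, the degree of the field cancels, and it forces $W(\xi)=0$. Hence $S(\mathbf y_\xi)=0$.

Let $S_2$ be the quadratic part of $S$. Taylor's formula at $\mathbf x_\xi$ now reads
\[
 0=S(\mathbf y_\xi)-S(\mathbf x_\xi)=\mu\,c\cdot(\mathbf y_\xi-\mathbf x_\xi)+S_2(\mathbf y_\xi-\mathbf x_\xi).
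\]
By linearity, $c\cdot(\mathbf y_\xi-\mathbf x_\xi)=\gamma_v(\xi)-v(\xi)$. The last term has absolute value at most $\epsilon(V)^2$, and $|\mu|_p\ge2^{-U}$. The lemma follows.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{th:main}]
The algorithm is as follows.
\begin{enumerate}
\item Choose $p$ and compute the traces \eqref{eq:tr}.
\item Compute the numbers $e_C$ and the space $V_0$.
\item For $j=1,\dots,J_0=\lceil\log N\rceil$, obtain $V_j$ from $V_{j-1}$ by Lemma \ref{l:sharp}.
\item Using the basis of $V_{J_0}$, sort the pairs $\xi$ with $\mathbf x_\xi\ne0$ into classes according to the value of $\mathbf x_\xi$. If some class has fewer than $n$ pairs, return to step 2.
\item For each class that is the graph of a bijection, output its Lagrange polynomial modulo $p$.
\end{enumerate}
If $\cC$ is empty or some $V_j$ is zero, the output is the empty list. The classes are disjoint, so there are at most $n$ entries. Each class is $\sigma$-stable, so its Lagrange polynomial reduces into $\F_p[x]$. It is computed in time $O^*(n^3)$ by linear algebra in each residue field and Chinese remaindering. Distinct bijections give distinct reductions, because the roots of $g$ are distinct modulo $p$. One pass costs $O^*(T)$.

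\emph{No transformation is missed.} Whatever the random choices, every $V_j$ contains all targets. If $O$ is the graph of a transformation, then $\one_O(\xi)$ is a linear function of $\mathbf x_\xi$, so $O$ is a union of classes. At step 5 each class has at least $n=|O|$ elements. Hence $O$ is a single class, and it is listed.

\emph{Usually nothing else is listed.} With probability at least $1-2^{-n-1}$, the event of Lemma \ref{l:rand} occurs and $V_j\subseteq V_{j-1}^\sharp$ for all $j$. Assume this. By \eqref{eq:start} and Lemma \ref{l:double},
\[
 2^U\epsilon(V_j)\le\big(2^{-5U}\big)^{2^j},\qquad\text{so}\qquad \epsilon(V_{J_0})\le2^{-5UN}.
\]
Let $v$ be a basis vector of $V_{J_0}$ and let $\xi\in\Omega$. The number $\tau=\Gamma_v(\xi)-v(\xi)q\Delta(\xi)$ lies in a field of degree at most $N$. It has height at most $4U$ by \eqref{eq:ht}, while $|\tau|_p\le2^{-5UN}$. Inequality \eqref{eq:liou}, for a single embedding, gives $\tau=0$.

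Thus $v=\gamma_v$ on $\Omega$. Since $\gamma_v$ is a rational function over $\Q$ and its values are rational, $v$ is constant on Galois orbits. It also vanishes outside the cycles, so it is a combination of targets. Hence $V_{J_0}$ is exactly the span of the targets, and the classes are the corresponding orbits. Step 4 does not restart, and the output is correct.

The expected number of passes is less than $2$, and the probability of a false entry is at most $2^{-n-1}/(1-2^{-n-1})\le2^{-n}$. This proves (a). Parts (b) and (c) follow from Lemma \ref{l:lift}.
\end{proof}

Applying (c) to every entry gives an algorithm that never errs. Its expected cost is $O^*(T+\mu n^2h)$ when there are $\mu$ transformations. Here $n^2h$ is the general bound for the number of bits of a single $L$ in the power basis.

\begin{proof}[Proof of Theorem \ref{th:small}]
Take $p$ from Lemma \ref{l:prime} and one root $\alpha$ of $f$, of degree $d$ over $\Q_p$. We use Lemma \ref{l:lat} with $m=n$, $J=\lceil n/d\rceil$ and $B=n^22^{2h}$, so that $\nu\le3n$ and $M=2^{O(n+h)}$. Let $D$ be the least power of $p$ exceeding $2^{h+1}nM$.

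Compute, modulo $D^J$, all roots $\beta$ of $g$ in $\Z_p[\alpha]$. For each of them, the congruence
\[
 H(\alpha)\equiv bf'(\alpha)\beta\pmod{D^J}
\]
is a system of $d$ linear congruences for the $n$ coefficients of $H$. Its matrix does not depend on $\beta$.

If $\beta=L(\alpha)$ for a transformation $L$, the numerator $H$ of $L$ is a solution of norm at most $B$. Lemma \ref{l:lat}(ii) then returns a solution $H_1$ of norm at most $M$. The number $(H-H_1)(\alpha)$ has height at most $\log(2nM)+h<\log D$. Under $d$ embeddings it has absolute value at most $D^{-J}$, and $dJ\ge n$. So it is zero by \eqref{eq:liou}, and $H_1=H$. We therefore reduce each candidate $H_1/(bf')$ modulo $(f,p)$, discard it unless it is a root of $g$ there, and apply Lemma \ref{l:lift}.

The single lattice reduction costs $O^*(n^5(n+h))$. The lifting, the $n$ nearest plane calls and the certifications cost $O^*(n^4(n+h))$ in all.
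\end{proof}

\section{Applications}

\subsection{Vandermonde's quintic and the form of the output}

One of the transformations tabulated in \cite{BG} is $L=-x^3+2x$. It leads from Vandermonde's quintic $f=x^5-x^4-4x^3+3x^2+3x-1$ to $g=x^5+2x^4-5x^3-2x^2+4x-1$. Division of $f'L$ by $f$ gives the numerator
\[
 H=-2x^4-5x^3+7x^2+2x+1 .
\]
Here $L$ happens to be integral. In general it is not, as the denominator $6875$ in the solution of Hasse's problem in \cite{BG} illustrates. The numerator $H$ is always integral and has $O(nh)$ bits, which is why it can be delivered in nearly linear time.

\subsection{Orbital equations at parameters with many digits}

Consider the quadratic map $x\mapsto c-x^2$, where the numerator and denominator of $c$ are at most $2^\tau$. A periodic point satisfies $|x|\le\max(1,|c|^{1/2})$ at every finite place and $|x|\le1+|c|^{1/2}$ at every infinite place, since otherwise its orbit escapes. Its height is therefore at most $\tau/2+1$, and an irreducible orbital equation of degree $n$ has $h\le n(\tau/2+2)$. By \eqref{eq:bound}, all equivalences between two such equations are detected in time $O^*(n^{49/24}\tau+n^{12})$. The corresponding bound for the size of the equations themselves is $O(n^2\tau)$.

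\subsection{Inequivalent equations and symmetries of a single equation}

Brison and Gallas exhibit inequivalent sextics with a common discriminant. Non-isomorphic fields can even have the same factorization pattern at every unramified prime \cite{Pe}, so that no comparison of such patterns separates them. Theorem \ref{th:main}(a) covers these cases too, and an empty list is a proof of inequivalence.

With $g=f$, the list gives the automorphisms of the field as permutations of the roots. Within the same time and error bounds, one therefore obtains the automorphism group and decides whether the field is normal.

\section{Conclusions and outlook}

Interpolation can detect all equivalences between two orbital equations without enumerating permutations. When the coefficients are large, its cost is close to that of reading the equations. The roots are needed only to $O^*(h+n^{10})$ bits, and lattice reduction is applied only to numbers whose size depends on the degree alone.

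These results are asymptotic, and no implementation is reported. Theorem \ref{th:main} overtakes Theorem \ref{th:small} when $h$ exceeds about $n^7$, and its first term dominates when $h$ exceeds about $n^{11}$. For small examples the direct search of \cite{BG} remains the simpler tool. Two questions are left open: how far the term $n^{12}$ can be lowered, and whether a transformation can be certified deterministically in nearly linear time.

\end{document}
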